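\documentclass[a4paper,11pt,DIV=12,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\setkomafont{disposition}{\normalfont\bfseries}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\spd}{\mathfrak{sp}(d,\RR)}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that the full shearlet group does not embed into $\Sp(d,\RR)$}
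\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connected shearlet group in $d$ dimensions can be realized inside the symplectic group $\Sp(d,\RR)$. Dahlke, De Mari, De Vito, H\"auser, Steidl and Teschke proved that for $d=2$ the full shearlet group, which includes negative dilations, embeds neither into $\Sp(d,\RR)$ nor into any of its coverings. They conjectured the same for all $d$. Their proof classifies the embeddings of the connected group by going through the normal forms of Hamiltonian matrices.

We replace the classification by a dimension count. It shows that the central generator of the Heisenberg subgroup is mapped to a matrix of rank at most one, and a nonzero Hamiltonian matrix of this kind is never symplectically conjugate to its negative. The proof takes about a page, has no case distinctions and works in every dimension, so that it also settles the conjecture.

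The same count gives the uniqueness of the embedding of the connected group in every dimension, and it applies to Toeplitz and generalized shearlet groups.
\end{abstract}

\textbf{Mathematics Subject Classification} 22E25, 22E60, 15A63, 42C15

\section{Introduction}\label{sec1}

The continuous shearlet transform is the voice transform of a square integrable representation of the shearlet group $\Sh$, which is generated by translations, shears and anisotropic dilations of $\RR^d$, see \cite{DKMSST08,DST10}. This group has two connected components, according to the sign of the dilation parameter. The identity component $\Sh^+$ is isomorphic to a subgroup of $\Sp(d,\RR)$, which links shearlets to the metaplectic representation. Embeddings of this kind go back to \cite{Kin09} and were developed in \cite{DD13,CK14,DDDHST16}.

The main theorem of \cite{DDDHST16} says that the second component cannot be included: for $d=2$ and every anisotropy parameter $\gamma\in(0,1)$, there is no injective continuous homomorphism from $\Sh$ into $\Sp(2,\RR)$ or into a covering of it \cite[Theorem~3.5]{DDDHST16}. It is derived there from a uniqueness theorem for the embeddings of $\Sh^+$ \cite[Theorems~3.4 and~4.2]{DDDHST16}. The generator of the dilations is brought into one of seven normal forms, and for each of them an eigenvalue problem for a $10\times10$ matrix is analyzed. Uniqueness fails for $\gamma=\frac13$ and $\gamma=\frac23$, so these values need a separate discussion. The case $d>2$ is left as a conjecture. Later, the identity components of all generalized shearlet groups were embedded into $\Sp(d,\RR)$ in \cite{ADDDF17}, where the reader is referred to the two-dimensional theorem for the full groups. We know of no other proof of that theorem and of no proof of the conjecture.

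In this paper we prove the theorem for all $d\ge2$ without classifying anything. The Lie algebra of $\Sh$ contains a Heisenberg algebra with generators $P_i,Q_i$, $i=1,\dots,d-1$, and central element $T$. If it acts faithfully on $\RR^{2d}$ by Hamiltonian matrices, then for a generic vector $u$ the vectors $P_iu,Q_iu$ span a symplectic subspace of codimension two. The remaining plane is so small that $Tu$ must lie on a line which does not depend on $u$. Hence the quadratic form of $T$ is semidefinite, whereas the dilation by $-1$ would have to change its sign.

The ingredients are classical. Evaluating a representation of the Heisenberg algebra at a vector not annihilated by the center is the device by which Burde \cite{Bur98} found the minimal dimension of a faithful representation, see also \cite{CR09}. We combine it with the correspondence between commutators of Hamiltonian matrices and Poisson brackets of quadratic forms \cite{Fol89}. It is well known that a real symplectic transvection is not conjugate to its inverse, see \cite{GM21} for general unipotent elements. For the standard embedding of $\Sh^+$, this obstruction underlies the block matrix computation in \cite[Lemma~3.3]{DDDHST16}. Our contribution is the direct argument that it is present for \emph{every} embedding. No result of \cite{DDDHST16} is used in the proofs.

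\emph{Organization of the paper}:
Section~\ref{sec2} introduces the groups and the one identity that we need. Section~\ref{sec3} contains the complete proof of the non-embedding theorem and ends with the statement of the uniqueness theorem for $\Sh^+$ in arbitrary dimension. The latter is proved in Section~\ref{sec4}. In Section~\ref{sec5} we extend the non-embedding theorem to all real $\gamma$ and to Toeplitz and generalized shearlet groups.

\section{Shearlet groups and the symplectic group}\label{sec2}

In this section we fix the notation. Throughout, $d\geq2$, the indices $i,j$ run from $1$ to $d-1$, and $e_1,\dots,e_d$ is the canonical basis of $\RR^d$.

\subsection{Shearlet groups}

Fix $\gamma\in\RR$. For $a\in\RR^*:=\RR\setminus\{0\}$ and $s\in\RR^{d-1}$ put
\[
A_a:=\begin{pmatrix}a&0\\0&\sgn(a)|a|^\gamma I_{d-1}\end{pmatrix},
\qquad
S_s:=\begin{pmatrix}1&s^\top\\0&I_{d-1}\end{pmatrix}.
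\]
The \emph{full shearlet group} $\Sh$ is $\RR^*\times\RR^{d-1}\times\RR^d$ with the product
\[
(a,s,t)(a',s',t')=(aa',\,s+|a|^{1-\gamma}s',\,t+S_sA_at'),
\]
and the \emph{connected shearlet group} $\Sh^+$ is the subgroup where $a>0$. We identify $\Sh$ with a matrix group by
\begin{equation}\label{eq:affine}
(a,s,t)\mapsto\begin{pmatrix}S_sA_a&t\\0&1\end{pmatrix}\in\GL(d+1,\RR).
\end{equation}
In terms of the matrix units $E_{k,l}$, its Lie algebra has the basis
\begin{equation}\label{eq:basis}
D=\diag(2,2\gamma I_{d-1},0),\quad P_i=E_{1,i+1},\quad Q_i=E_{i+1,d+1},\quad T=E_{1,d+1},
\end{equation}
with the commutators
\begin{gather}
[D,P_i]=2(1-\gamma)P_i,\qquad [D,Q_i]=2\gamma Q_i,\qquad [D,T]=2T,\label{eq:dil}\\
[P_i,Q_j]=\delta_{ij}T,\qquad [P_i,P_j]=[Q_i,Q_j]=[P_i,T]=[Q_i,T]=0.\label{eq:heis}
\end{gather}
The element $T$ generates the subgroup $Z:=\{(1,0,\eta e_1):\eta\in\RR\}$. Conjugation by $r:=(-1,0,0)$ is the automorphism
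\[
R(a,s,t):=r\,(a,s,t)\,r^{-1}=(a,s,-t),
\]
which maps every element of $Z$ to its inverse.

\subsection{Hamiltonian matrices and quadratic forms}

On $\RR^{2d}$ we use the symplectic form $\omega(u,u'):=u^\top Ju'$, where $J=\left(\begin{smallmatrix}0&I_d\\-I_d&0\end{smallmatrix}\right)$. Orthogonality, the symbol $\perp$ and Gram matrices always refer to $\omega$. The group $\Sp(d,\RR)$ consists of the matrices that preserve $\omega$. A \emph{covering} of it is a connected Lie group $G$ with a continuous surjective homomorphism $p\colon G\to\Sp(d,\RR)$ whose kernel is discrete. This includes $G=\Sp(d,\RR)$.

The Lie algebra $\spd$ consists of the \emph{Hamiltonian matrices}, i.e., those $X$ for which
\begin{equation}\label{eq:ham}
\omega(Xu,u')=-\omega(u,Xu')=\omega(Xu',u),\qquad u,u'\in\RR^{2d}.
\end{equation}
Thus $\omega(Xu,u')$ is a symmetric bilinear form, and $\omega(Xu,u)$ vanishes identically only if $X=0$. For $X,Y\in\spd$ we get from \eqref{eq:ham} that $\omega(XYu,u)=\omega(Xu,Yu)$. Interchanging $X$ and $Y$ and subtracting yields
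\begin{equation}\label{eq:key}
\omega(Xu,Yu)=\tfrac12\,\omega([X,Y]u,u).
\end{equation}

By a \emph{shearlet family} we mean matrices $D,P_i,Q_i,T\in\spd$ which satisfy \eqref{eq:dil} and \eqref{eq:heis}. A continuous homomorphism from $\Sh$ or $\Sh^+$ to $\Sp(d,\RR)$ is smooth, and its differential maps the basis \eqref{eq:basis} to a shearlet family, which we denote by the same letters.

\section{Non-embedding of the full shearlet group}\label{sec3}

We proceed in three steps:
a) the matrices $P_i,Q_i,T$ of a shearlet family have a common null vector;
b) this forces the quadratic form
\[
q(u):=\omega(Tu,u)
\]
to be semidefinite;
c) for a homomorphism defined on all of $\Sh$, the image of $r$ transforms $q$ into $-q$, so that $T=0$.

\begin{lemma}\label{lem:null}
Let $\gamma\in(0,1)$. For every shearlet family there is $v\in\RR^{2d}\setminus\{0\}$ such that $P_iv=Q_iv=Tv=0$ for all $i$.
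\end{lemma}

\begin{proof}
Let $z\in\CC^{2d}$ be an eigenvector of $D$ whose eigenvalue $\lambda$ has maximal real part. Each $X\in\{P_i,Q_i,T\}$ satisfies $[D,X]=wX$ with some $w>0$. Hence $DXz=(\lambda+w)Xz$, and so $Xz=0$. At least one of the real and imaginary parts of $z$ is nonzero and can be taken as $v$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $P_i,Q_i,T\in\spd$ satisfy \eqref{eq:heis} and have a common null vector $v\neq0$. If $T\ne0$, then there is $c\in\RR^*$ such that
\[
Tu=c\,\omega(v,u)\,v\quad\text{and}\quad q(u)=c\,\omega(v,u)^2\qquad\text{for all }u\in\RR^{2d}.
\]
\end{lemma}

\begin{proof}
Since $T\neq0$, the open set $\{u:q(u)\neq0\}$ is not empty. Let $u$ belong to it. By \eqref{eq:key} and \eqref{eq:heis}, the vectors $P_1u,\dots,P_{d-1}u,Q_1u,\dots,Q_{d-1}u$ have the invertible Gram matrix
\begin{equation}\label{eq:gram}
\frac{q(u)}{2}\begin{pmatrix}0&I_{d-1}\\-I_{d-1}&0\end{pmatrix}.
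\end{equation}
So they span a subspace $W_u$ of dimension $2d-2$ on which $\omega$ is nondegenerate, and $W_u^\perp$ is a plane on which $\omega$ is nondegenerate.

This plane contains $Tu$, by \eqref{eq:key} and because $T$ commutes with all $P_i$ and $Q_i$. Further, $\omega(Xu,v)=-\omega(u,Xv)=0$ for $X\in\{P_i,Q_i,T\}$. Thus the plane also contains $v$, and $\omega(Tu,v)=0$. Two orthogonal vectors in a symplectic plane are linearly dependent, hence $Tu\in\RR v$.

A nonempty open set spans $\RR^{2d}$, so $Tu=\ell(u)v$ for all $u$, with a linear form $\ell\neq0$. Choose $u'$ with $\omega(v,u')=1$. Then \eqref{eq:ham} gives $\ell(u)=\omega(Tu,u')=\omega(Tu',u)=\ell(u')\,\omega(v,u)$, which is the claim with $c=\ell(u')$.
\end{proof}

We can now prove the main result. For $d=2$ it contains \cite[Theorem~3.5]{DDDHST16}, and for $d>2$ it confirms the conjecture stated after that theorem.

\begin{theorem}\label{thm:main}
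Let $d\ge2$ and $\gamma\in(0,1)$, and let $(G,p)$ be a covering of $\Sp(d,\RR)$. Every continuous homomorphism $g\colon\Sh\to G$ is trivial on $Z$. In particular, no continuous homomorphism from $\Sh$ to $\Sp(d,\RR)$ or to one of its coverings is injective.
\end{theorem}

\begin{proof}
Consider the shearlet family of $\rho:=p\circ g$ and put $B:=\rho(r)\in\Sp(d,\RR)$. Since conjugation by $r$ inverts the elements of $Z$, we have $BTB^{-1}=-T$. Therefore
\[
q(Bu)=\omega(TBu,Bu)=-\omega(BTu,Bu)=-q(u),\qquad u\in\RR^{2d}.
\]
If $T\neq0$, then $q$ is nonzero and semidefinite by Lemmas~\ref{lem:null} and~\ref{lem:rank}, which contradicts this identity. Hence $T=0$, i.e., $g(Z)\subset\ker p$. As $Z$ is connected and $\ker p$ is discrete, $g$ is trivial on $Z$.
\end{proof}

The dimension in the theorem is sharp.

\begin{corollary}
Let $\gamma\in(0,1)$. An injective continuous homomorphism $\Sh\to\Sp(k,\RR)$ exists if and only if $k\geq d+1$.
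\end{corollary}

\begin{proof}
For $k\le d$ the group $\Sp(k,\RR)$ embeds into $\Sp(d,\RR)$, and Theorem~\ref{thm:main} applies. For $k\geq d+1$ compose \eqref{eq:affine} with $M\mapsto\diag(M,M^{-\top})\in\Sp(d+1,\RR)$ and with an embedding of $\Sp(d+1,\RR)$ into $\Sp(k,\RR)$.
\end{proof}

Although we did not need it, the uniqueness theorem of \cite{DDDHST16} can also be obtained from Lemma~\ref{lem:rank}. The standard embedding $\kappa^+\colon\Sh^+\to\Sp(d,\RR)$ used there can be written as
\[
\kappa^+(a,s,t):=\begin{pmatrix}I_d&0\\\sigma(t)&I_d\end{pmatrix}\begin{pmatrix}N^{-\top}&0\\0&N\end{pmatrix},
\qquad N:=a^{-1/2}S_sA_a,\quad\sigma(t):=\tfrac12(te_1^\top+e_1t^\top).
\]
It is a homomorphism because $N$ is multiplicative in $(a,s)$ and because $S_sA_ae_1=ae_1$ implies $N\sigma(t)N^\top=\sigma(S_sA_at)$. It is injective because $N$ determines $(a,s)$ and $\sigma(t)$ determines $t$.

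\begin{theorem}\label{thm:unique}
Let $d\geq2$ and $\gamma\in(0,1)\setminus\{\frac13,\frac23\}$. Every injective continuous homomorphism $g^+\colon\Sh^+\to\Sp(d,\RR)$ is conjugate in $\Sp(d,\RR)$ to exactly one of $\kappa^+$ and $\kappa^+\circ R$.
\end{theorem}

For $d=2$ this gives \cite[Theorem~3.4]{DDDHST16}, which asserts that $g^+$ is conjugate to $\kappa^+\circ\varphi$ for some automorphism $\varphi$ commuting with $R$. We see in addition that $\varphi$ can be taken to be the identity or $R$.

\section{Proof of Theorem~\ref{thm:unique}}\label{sec4}

Consider a shearlet family with $T\neq0$, and let $v$ and $c$ be as in Lemmas~\ref{lem:null} and~\ref{lem:rank}. We call $\eps:=\sgn(c)$, i.e., the sign of the semidefinite form $q$, the \emph{sign} of the family. It is invariant under symplectic conjugation. The following lemma shows that there is no other invariant.

\begin{lemma}\label{lem:normal}
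Let $\gamma\in(0,1)\setminus\{\frac13,\frac23\}$. Two shearlet families with $T\neq0$ and the same sign are conjugate under $\Sp(d,\RR)$.
\end{lemma}

\begin{proof}
We construct a basis in which the matrices of the family and the form $\omega$ depend only on $d$, $\gamma$ and $\eps$. The linear map between the bases of two families with the same sign is then symplectic and conjugates one family into the other. Let $\cX$ be the set of all $P_i$ and $Q_i$. For $X\in\cX\cup\{T\}$ write \eqref{eq:dil} as $[D,X]=w_XX$.

1. \emph{The basis.} By \eqref{eq:key} and $[D,T]=2T$ we have $\omega(Tu,Du)=-q(u)$, so that
\[
0=\omega(Tu,(D+I)u)=c\,\omega(v,u)\,\omega(v,(D+I)u)\qquad\text{for all }u.
\]
If a product of two linear forms vanishes identically, then so does one of the factors. Hence $\ran(D+I)\subset v^\perp$. Since $\RR^{2d}=\ker(D+I)^{2d}\oplus\ran(D+I)^{2d}$, there is $f\in\ker(D+I)^{2d}$ with $\omega(v,f)\neq0$. We rescale it so that $q(f)=\eps$.

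As in the proof of Lemma~\ref{lem:rank}, the vectors $P_if,Q_if$ are a basis of the symplectic subspace $W_f$, and $0\ne Tf\in W_f^\perp$. So the vectors $P_if,Q_if,Tf$ are linearly independent. They lie in $(Tf)^\perp$, while $f$ does not. Therefore
\begin{equation}\label{eq:fbasis}
f,\quad P_1f,\dots,P_{d-1}f,\quad Q_1f,\dots,Q_{d-1}f,\quad Tf
\end{equation}
is a basis of $\RR^{2d}$.

2. \emph{The matrix of $D$.} For $X\in\cX\cup\{T\}$ we have $(D-(w_X-1)I)X=X(D+I)$. Thus $Xf$ is a generalized eigenvector of $D$ for the eigenvalue $w_X-1\neq-1$. Since \eqref{eq:fbasis} is a basis, the eigenvalue $-1$ is algebraically simple. Consequently
\[
Df=-f,\qquad DXf=(w_X-1)Xf.
\]

3. \emph{The form $\omega$.} By \eqref{eq:ham}, eigenvectors of $D$ are orthogonal unless their eigenvalues add up to zero. For $X\in\cX$ we have $w_X\neq2$, hence $\omega(Xf,f)=0$. The remaining entries of the Gram matrix of \eqref{eq:fbasis} are given by $\omega(Tf,f)=\eps$, by $Tf\in W_f^\perp$, and by \eqref{eq:gram} with $q(f)=\eps$.

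4. \emph{The matrices of $P_i,Q_i,T$.} All of them annihilate $Tf\in\RR v$, and so $TXf=XTf=0$ for $X\in\cX$. It remains to find $XYf$ for $X,Y\in\cX$. For any $Y'\in\cX$, the vectors $XYf$ and $Y'f$ lie in eigenspaces of $D$ whose eigenvalues add up to
\begin{equation}\label{eq:sums}
w_X+w_Y+w_{Y'}-2\in\{4-6\gamma,\;2-2\gamma,\;2\gamma,\;6\gamma-2\}.
\end{equation}
None of these numbers is zero, so $XYf$ belongs to the plane $W_f^\perp$. It is also orthogonal to $v$, because $Xv=0$. Hence $XYf\in\RR v=\RR Tf$. By \eqref{eq:heis} also $[X,Y]f\in\RR Tf$, and by \eqref{eq:key}
\[
\omega(XYf,f)=\omega(Xf,Yf)=\tfrac12\,\omega([X,Y]f,f).
\]
Since $\omega(Tf,f)\neq0$, we conclude that $XYf=\frac12[X,Y]f$. The right-hand side is determined by \eqref{eq:heis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The homomorphisms $g^+$, $\kappa^+$ and $\kappa^+\circ R$ are injective, so their shearlet families have $T\ne0$. Composition with $R$ replaces $T$ by $-T$. Hence $\kappa^+$ and $\kappa^+\circ R$ have opposite signs, and exactly one of them has the sign of $g^+$. Since $\Sh^+$ is connected, a homomorphism is determined by its differential, and the assertion follows from Lemma~\ref{lem:normal}.
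\end{proof}

\begin{remark}
The list \eqref{eq:sums} explains the exceptional values $\frac13$ and $\frac23$, for which additional embeddings are given in \cite[Remark~4.3]{DDDHST16}. Theorem~\ref{thm:unique} also holds for $\gamma\notin[0,1]$, since only the proof of Lemma~\ref{lem:null} has to be changed. By Lie's theorem, recalled below, a shearlet family has a common eigenvector in $\CC^{2d}$. This vector is annihilated by $P_i,Q_i,T$, because these are commutators by \eqref{eq:dil}.
\end{remark}

\section{Toeplitz and generalized shearlet groups}\label{sec5}

In this section we show that the positive dilations are not needed for Theorem~\ref{thm:main}. We use two standard facts, see \cite[Sections~4.1, 4.2 and~6.4]{Hum72}.
\begin{itemize}
\item \emph{Lie's theorem.} The elements of a solvable Lie algebra of matrices have a common complex eigenvector.
\item \emph{Jordan decomposition.} The semisimple part $X_{\mathrm s}$ and the nilpotent part $X_{\mathrm n}$ of $X\in\spd$ belong to $\spd$ and are polynomials in $X$. Moreover, $\ad X_{\mathrm s}$ is the semisimple part of $\ad X=[X,\,\cdot\,]$.
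\end{itemize}
Passing to nilpotent parts is a familiar reduction for representations of nilpotent Lie algebras, compare \cite[Section~2]{CR09}.

\begin{theorem}\label{thm:general}
Let $\gs$ be a $(d-1)$-dimensional Lie algebra of strictly upper triangular $d\times d$ matrices such that
\begin{equation}\label{eq:free}
L^\top\xi\neq0\qquad\text{for all }L\in\gs\setminus\{0\}\text{ and all }\xi\in\RR^d\text{ with }\xi_1\neq0.
\end{equation}
Let $H$ be a closed subgroup of $\GL(d,\RR)$ containing $-I_d$ and $\exp\gs$. Then every continuous homomorphism $g$ from $\RR^d\rtimes H$ to a covering $(G,p)$ of $\Sp(d,\RR)$ is trivial on $\RR e_1$.
\end{theorem}

\begin{proof}
Let $\rho_*$ be the differential of $p\circ g$ and let $L_1,\dots,L_{d-1}$ be a basis of $\gs$. The Lie algebra $\gn:=\RR^d\rtimes\gs$, in which $[L,t]=Lt$, is nilpotent. Put
\[
P_i:=\rho_*(L_i),\qquad Q_j:=\rho_*(e_{j+1}),\qquad T:=\rho_*(e_1),\qquad q(u):=\omega(Tu,u).
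\]
The element $-I_d\in H$ inverts all translations. As in the proof of Theorem~\ref{thm:main}, it is therefore enough to show that $q$ is semidefinite if $T\neq0$. The proof of Lemma~\ref{lem:rank} uses only three properties of the matrices $P_i,Q_i$:
\begin{itemize}
\item[(i)] they commute with $T$;
\item[(ii)] the Gram matrix of the vectors $P_iu,Q_iu$ is invertible whenever $q(u)\neq0$;
\item[(iii)] they have a nonzero null vector in common with $T$.
\end{itemize}

Property (i) holds since $e_1$ is central in $\gn$. For (ii), define $\xi\in\RR^d$ by $\xi^\top t=\omega(\rho_*(t)u,u)$, so that $\xi_1=q(u)\neq0$. By \eqref{eq:key} the Gram matrix has the form
\[
\frac12\begin{pmatrix}*&C\\-C^\top&0\end{pmatrix},\qquad C_{ij}=\xi^\top L_ie_{j+1}=(L_i^\top\xi)_{j+1}.
\]
The vectors $L_i^\top\xi$ have first entry zero and are linearly independent by \eqref{eq:free}. Hence $C$ is invertible, and so is the Gram matrix.

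To achieve (iii) we replace $P_i$ and $Q_i$ by their nilpotent parts. For $X,Y\in\rho_*(\gn)$ some power of $\ad X$ annihilates $Y$, so that $[X_{\mathrm s},Y]=0$. By symmetry $[X,Y_{\mathrm s}]=0$. As $X_{\mathrm n}$ is a polynomial in $X$, it commutes with $Y_{\mathrm s}$, and therefore
\[
[X,Y]=[X_{\mathrm n},Y]=[X_{\mathrm n},Y_{\mathrm n}].
\]
In view of \eqref{eq:key}, the replacement preserves (i) and (ii). Let $z\in\CC^{2d}$ be a common eigenvector of $\rho_*(\gn)$. It is an eigenvector of every $X_{\mathrm n}$, hence $X_{\mathrm n}z=0$. By \eqref{eq:free} the map $L\mapsto L^\top e_1$ sends $\gs$ onto $\{0\}\times\RR^{d-1}$, so some $L\in\gs$ has $L_{12}=1$, i.e., $Le_2=e_1$. Thus $T$ is a commutator in $\rho_*(\gn)$, and $Tz=0$. The real or the imaginary part of $z$ now gives (iii).
\end{proof}

\begin{corollary}
None of the following groups admits an injective continuous homomorphism into $\Sp(d,\RR)$ or into a covering of it:
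\begin{itemize}
\item[(a)] the full shearlet group, for any $\gamma\in\RR$;
\item[(b)] the full Toeplitz shearlet group $\RR^d\rtimes H$, where $H$ consists of the invertible upper triangular Toeplitz matrices;
\item[(c)] the group $\RR^d\rtimes H$, where $H$ is a generalized shearlet dilation group in the sense of \cite{ADDDF17}.
\end{itemize}
\end{corollary}

\begin{proof}
In each case the dilation group contains $-I_d$, and we check \eqref{eq:free}. In (a) take $\gs=\{S_s-I_d:s\in\RR^{d-1}\}$. Then $(S_s-I_d)^\top\xi=\xi_1(0,s^\top)^\top$. In (b) let $\gs$ consist of the strictly upper triangular Toeplitz matrices. If the first nonzero entry in the first row of $L\in\gs$ is $L_{1k}$, then $(L^\top\xi)_k=L_{1k}\xi_1$. In (c) it is shown in \cite[Section~2]{ADDDF17} that $H$ contains a connected $(d-1)$-dimensional group of unipotent upper triangular matrices, and that the action $\xi\mapsto h^\top\xi$ of $H$ on $\RR^*\times\RR^{d-1}$ is free. Let $\gs$ be the Lie algebra of this subgroup. If $L^\top\xi=0$ and $\xi_1\ne0$, then $\exp L$ fixes $\xi$, so that $\exp L=I_d$ and $L=0$.
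\end{proof}

\end{document}
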